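\documentclass[reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Multiplicative chaos for $L$-functions]{Fisher--Hartwig asymptotics and multiplicative chaos for $L$-functions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saksman and Webb conjectured that powers of $|\zeta|$, on a random unit interval of the critical line, converge to multiplicative chaos. Assuming the Grand Riemann Hypothesis, we prove the corresponding statement for cuspidal $L$-functions over $\Q$, as the level and then the degree tend to infinity. The result covers the whole subcritical phase, and also exponentials of the zero counting function. It follows from a Fisher--Hartwig formula, with its constant, for any number of root and jump singularities.

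The main ingredient comes from the geometry of numbers: in large degree, a M\"obius polynomial whose length is any fixed power of the conductor lives on lattices without very short vectors.
\end{abstract}

\maketitle

\section{Introduction}

Maples and Rodgers \cite{MR} proved a central limit theorem for mesoscopic linear statistics of zeta zeros, an arithmetic counterpart of the strong Szeg\H{o} theorem. This paper establishes arithmetic counterparts of the two theorems that come next in random matrix theory: the Fisher--Hartwig formula and convergence to multiplicative chaos. The constants involved come from the following result \cite{KS}, in which $G$ is the Barnes function.

\begin{theorem}[Keating--Snaith]\label{KS}
For a Haar distributed $U\in U(N)$ and $\Re\kappa\ge0$,
$$
\E|\det(1-U)^\kappa|^2\sim g(\kappa)N^{|\kappa|^2},\qquad g(\kappa):=\frac{|G(1+\kappa)|^2}{G(1+2\Re\kappa)}.
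$$
\end{theorem}

We average over cusp forms on $GL_n$ with the harmonic weights of the Kuznetsov formula. Let $N_n$ be the upper unipotent group, $\psi$ its standard character, and $\Sigma=\{2,\infty\}$. For each $n\ge2$ fix a cuspidal representation $\vartheta$ of $GL_n(\mathbb F_2)$, and any $L^2$-normalized $W_\Sigma\in C_c^\infty(N_n\backslash GL_n(\Q_\Sigma),\psi)$ of type $\vartheta$ under $GL_n(\Z_2)$. Let $q$ be a large prime. Put $K_p=GL_n(\Z_p)$ for odd $p\ne q$, and let $K_q\subset GL_n(\Z_q)$ consist of the matrices with last row $(0,\dots,0,1)$ modulo $q$. Let $W_p$ be the normalized $K_p$-invariant Whittaker function supported on $N_nK_p$, and let $W=W_\Sigma\otimes\bigotimes_pW_p$. The Poincar\'e series
$$
\mathcal P(g)=\sum_{\gamma\in N_n(\Q)\backslash GL_n(\Q)}W(\gamma g)
$$
is cuspidal, because of the condition at $2$, and has norm $1$ for large $q$. We write $\E$ for the average over unitary cuspidal representations $\pi$ in which $\tilde\pi$ is distributed according to the spectral measure of $\mathcal P$. This includes an average over the twists $|\det|^{it}$.

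Write $\log L(\half+ih,\pi)=\log|L(\half+ih,\pi)|+i\pi S(h)$, so that $S(h)$ is the error term in the count of zeros. Then $|L^\kappa|^2=|L|^{2\Re\kappa}e^{-2\pi S\,\Im\kappa}$.

Let $\Lambda_1(m)=\Lambda(m)/\log m$ and $\zeta_2(s)=(1-2^{-s})\zeta(s)$. For odd $p$, let $a(p^\nu)$ be independent complex Gaussians with $\E|a(p^\nu)|^2=\nu$. Put $\mathcal Z_y(h)=\sum_{m\le y}\Lambda_1(m)a(m)m^{-1/2-ih}$. The martingale limit
$$
M_\kappa=\lim_{y\to\infty}M_{\kappa,y},\qquad M_{\kappa,y}(dh):=\frac{|e^{\kappa\mathcal Z_y(h)}|^2}{\E|e^{\kappa\mathcal Z_y(h)}|^2}\,dh,
$$
is the Gaussian multiplicative chaos \cite{Ka} with covariance $2|\kappa|^2\log|\zeta_2(1+ih-ih')|$. Its subcritical phase is $|\kappa|<1$.

By GRH we mean that $L(s,\pi\times\pi')\ne0$ for $\Re s>1/2$, for all unitary cuspidal $\pi,\pi'$ on general linear groups over $\Q$. The main result is the following.

\begin{theorem}\label{main}
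Assume GRH. Let $\Re\kappa\ge0$ and $|\kappa|<1$. As $q\to\infty$ and then $n\to\infty$,
$$
\frac{|L(\half+ih,\pi)^\kappa|^2}{g(\kappa)(\half\log q)^{|\kappa|^2}}\,dh\ \Rightarrow\ M_\kappa
$$
in distribution, as random measures on $[0,1]$.
\end{theorem}

We deduce it from a formula in which $|\kappa|$ is unrestricted.

\begin{theorem}\label{FH}
Assume GRH. Let $h_1,\dots,h_J$ be distinct real numbers, and let $\Re\kappa_j\ge0$. In the same limit,
$$
\E\prod_j|L(\half+ih_j,\pi)^{\kappa_j}|^2\sim\prod_jg(\kappa_j)(\half\log q)^{|\kappa_j|^2}\prod_{j\ne j'}\zeta_2(1+ih_j-ih_{j'})^{\kappa_j\bar\kappa_{j'}}.
$$
\end{theorem}

\textit{Remark:} The iterated limit means that $\lim_n\limsup_q$ of the error vanishes. Both theorems are conditional, and neither settles the conjecture for $\zeta$ itself. Proofs of the Riemann Hypothesis for $\zeta$ and for Dirichlet $L$-functions were announced in November 2026 (see \cite{Li}), but we need GRH in every degree.

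For unitary matrices, Theorem \ref{FH} corresponds to results of Widom \cite{Wi} and Ehrhardt \cite{Eh}, and Theorem \ref{main} to results of Webb \cite{We} and of Nikula, Saksman and Webb \cite{NSW}. For $\zeta$, convergence to chaos was conjectured by Saksman and Webb \cite{SW}, following Fyodorov and Keating \cite{FK}. Saksman and Webb proved convergence of $\zeta$ itself as a generalized function. Upper bounds of the right order for real moments are due to Harper \cite{Ha} and, with shifts, to Curran \cite{Cu}.

\vspace{2mm}

\textit{Motivating remarks:} A central limit theorem requires only short Dirichlet polynomials. The constant $g(\kappa)$ depends on the microscopic law of the zeros, which band-limited correlations do not determine \cite{LR}. We must therefore handle Dirichlet polynomials of length $q^A$ for every $A$, whereas Blomer's large sieve \cite{Bl} reaches length $q$. A large degree makes this possible, much as a large constant field does for Katz and Sarnak \cite{KaSa}. Some input on $L$-functions of small conductor is to be expected, since an exceptional zero would push the zeros onto a lattice \cite{CI}.

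\vspace{2mm}

\textbf{Notation:} We put $\ell=\log q$, $Q(u)=1/(1+u^2)$ and $\hat f(z)=\int f(y)e^{z\cdot y}dy$. Integrals in $z$ and $w$ are over vertical lines and include a factor $1/2\pi i$ for each variable. Zeros are written $\half+i\gamma$. The analytic conductor is $\qq(\pi)$, with archimedean part $\qq_\infty(\pi)$, and $[H]=H(\Q)\backslash H(\A)$. We always take $q$ large in terms of $n$. Except where $n$ is declared fixed, $o(1)$ refers to the iterated limit, and implied constants without a subscript $n$ do not depend on $n$.

\section{Main tools}

We use formal Dirichlet series $D=\sum_mD_m$ in the symbols $a(p^\nu)$, $p$ odd. Here $D_m$ is a combination of monomials $a(m_1)\cdots a(m_r)$ with $m_1\cdots m_r=m$. We call $m$ the \emph{degree}, and the largest degree present the \emph{length}. An example is $L(s)=\exp\sum\Lambda_1(m)a(m)m^{-s}$. The prime $q$ is omitted unless we say otherwise. Substituting power sums of Satake parameters gives $D(\pi)$.

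Substituting the Gaussians above gives an $L^2$ norm $\|D\|$. For a \emph{linear form} $Z=\sum c(m)a(m)$ we have $\|e^Z\|^2=e^{\|Z\|^2}$. Call $Z$ \emph{moderate} if $c(m)\ll\Lambda_1(m)m^{-1/2}$. For such $Z$, Rankin's trick gives
\begin{equation}\label{ptail}
\|\text{the terms of $e^Z$ with }p^d\,\|\,m\|\ll p^{-d/4}\|e^Z\|.
\end{equation}

One may also substitute $a(p^\nu)=\operatorname{tr}U_p^\nu$, with independent Haar distributed $U_p\in U(n)$. Let $\mathcal D_n$ be the resulting Hilbert space, with the prime $q$ included. Schur functions are orthonormal for the Gaussian norm. On $U(n)$, those with at most $n$ rows stay orthonormal and the others vanish \cite{Ma}. So the substitution is an orthogonal projection, and it loses nothing on terms where every prime divides $m$ at most $n$ times.

\vspace{2mm}

An element $g\in GL_n(\A)$ defines a lattice $\LL=\{x\in\Q^n:xg_f\in\hat\Z^n\}$, with norm $|xg_\infty|$, covolume $|\det g|$ and successive minima $\lambda_1\le\dots\le\lambda_n$. Let $P=P_n$ be the stabilizer of $v=(0,\dots,0,1)$. Let $\mathcal H$ be the space of $L^2$ functions on $P(\Q)\backslash GL_n(\A)$ which have type $\vartheta$ at $2$, and which at each odd $p$ are spherical and vanish unless $vg_p$ is integral. The type forces them to be cuspidal. The Whittaker expansion and Shintani's formula (see \cite{Co}) take the following form.

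\begin{theorem}[Piatetski-Shapiro, Shalika, Shintani]
Summation over $N_n(\Q)\backslash P(\Q)$ gives a unitary isomorphism
$$L^2(N_n\backslash GL_n(\Q_\Sigma),\psi)^\vartheta\otimes\mathcal D_n\cong\mathcal H.$$
Multiplication by $D_m$ becomes the Hecke operator with Satake transform $D_m$, a weighted sum over the sublattices of index $m$.
\end{theorem}

In particular $D_m$ and its adjoint move the support of a function by at most a factor $m$ in $\lambda_1$. We put $F_0=W_\Sigma\otimes1$. For any formal series $D$ the sum $DF_0$ is locally finite, and we define
$$
\|D\|_c^2:=\int_{\lambda_1\ge q^{-c}}|DF_0|^2.
$$

\vspace{2mm}

Fix a smooth $\omega:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,1)$. Put
$$
X_T(h)=\sum_m\frac{\Lambda_1(m)a(m)}{m^{1/2+ih}}\,\omega\Big(\frac{\log m}T\Big),\qquad\Upsilon(u)=-\int_0^\infty(1-\omega(\alpha))e^{iu\alpha}\frac{d\alpha}\alpha.
$$
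Then $\Upsilon(u)=\log\min(1,|u|)+O(Q(u))$.

\begin{theorem}[The explicit formula]
Assume GRH. For $\pi$ in our family, bounded $h$ and $1\le T\le\ell$,
\begin{gather}
Y_T(h):=\log L(\half+ih,\pi)-X_T(h)=\sum_\gamma\Upsilon(T(\gamma-h))+O_n(1/T),\label{hybrid}\\
\sum_\gamma Q(T(\gamma-h))\le\frac{C\log\qq(\pi)+O_n(1)}T+\Re\sum_{m<e^T}c(m)a_\pi(m),\label{count}
\end{gather}
where $c(m)\ll\Lambda(m)/T\sqrt m$ does not depend on $\pi$.
\end{theorem}

The first line is the hybrid formula of Gonek, Hughes and Keating \cite{GHK}. The second is Weil's formula \cite[Ch.~5]{IK} for a band-limited majorant of $Q$. We have used that in degree $n$ all local parameters lie within $\half-\frac1{n^2+1}$ of being tempered \cite{MS}. Since $\mathcal P$ is smooth and compactly supported, $\qq_\infty(\pi)$ has moments of every order, bounded in $q$ (apply \eqref{iso} below to derivatives of $F_0$).

Call a cuspidal representation \emph{normalized} if its central character is trivial on $\R_{>0}$.

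\begin{theorem}[Brumley--Thorner--Zaman \cite{BTZ}]\label{BTZ}
There are $O_k(C^{2k+1})$ normalized cuspidal representations of degree at most $k$ and analytic conductor at most $C$.
\end{theorem}

Finally we record two standard consequences of GRH, for normalized $\sigma,\tau$ of degree at most $k$. First, $1/L(s,\sigma)\ll_{k,\delta,\epsilon}(\qq(\sigma)(2+|s|))^\epsilon$ for $\Re s\ge\half+\delta$. Second, suppose that $\sigma,\tau$ are unramified outside $r$, and that $f\in C_c^\infty$ is supported in $[x/2,\infty)$. Shifting a contour gives
\begin{multline}\label{PNT}
\sum_{(m,r)=1}\frac{\Lambda(m)a_\sigma(m)\overline{a_\tau(m)}}{m^{1+it}}f(\log m)\\
=\mathbf 1_{\sigma=\tau}\hat f(-it)+O_k\big(e^{-c_kx}\qq(\sigma)\qq(\tau)r(1+|t|)(\|f\|_1+\|f''\|_1)\big).
\end{multline}

\section{An outline of the proof}\label{outline}

Fix the $h_j$ and $\kappa_j$. A \emph{symbol} $\varphi=(\varphi_1,\dots,\varphi_J)$ of functions on $[0,\infty)$ gives a linear form and its \emph{matrix twin},
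$$
Z[\varphi]=\sum_{j,m}\frac{\Lambda_1(m)a(m)}{m^{1/2+ih_j}}\varphi_j\Big(\frac{\log m}\ell\Big),\qquad Z[\varphi]_N=-\sum_{j,k}\frac{p_{k,j}}k\varphi_j\Big(\frac kN\Big).
$$
Here the $p_{k,j}$ are power sums in $J$ alphabets, with the Gaussian norm $\|p_{k,j}\|^2=k$. Any expression $F$ built from such forms has a twin $F_N$. Let $\|F_N\|_c$ be the norm of its projection to Schur functions with at most $cN$ rows in each alphabet. This is its $L^2$ norm when $p_{k,j}=\operatorname{tr}U_j^k$, for independent Haar distributed $U_j\in U(\lfloor cN\rfloor)$. The twin of $L_j(z):=L(\half+ih_j+z/\ell)$ is $\det(1-e^{-z/N}U_j)$.

Fix a small $\epsilon>0$ and a linear form $X_0$ with finitely many terms, whose twin is declared to be $0$. Put
$$
Z=X_0+\sum_j\kappa_jX_{\epsilon\ell}(h_j),\qquad B_j(u)=e^{-1}\frac{L_j(-1+iu)}{L_j(1+iu)}.
$$
Throughout, $\Pi$ is a fixed polynomial in finitely many of the $B_j(u)$, $u\in\R$.

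\textbf{Step 1:} Bessel's inequality bounds averages over the family from below by integrals over lattices.

\begin{lemma}\label{S1}
If $D$ has length at most $q^{1/2}$, then $\E|D(\pi)|^2=\|DF_0\|^2\le\|D\|^2$. For fixed $c<1$ we have $\E|e^Z\Pi|^2\ge\|e^Z\Pi\|_c^2$.
\end{lemma}

\textbf{Step 2:} The method of Soundararajan \cite{So} and Harper \cite{Ha} gives upper bounds.

\begin{lemma}\label{S2}
Let $H$ be the sum of $X_0$ and boundedly many terms $\kappa X_T(h)$ and $\kappa Y_T(h)$, where $\kappa$ and $h$ are bounded, $\Re\kappa\ge0$ and $1\le T\le\ell$. Let $H^\circ$ be its formal series, truncated at $m<q$. Then $\E|e^H|^2\ll e^{\|H^\circ\|^2}$. This remains true if $\sum_\gamma Q(\ell(\gamma-h))$ is added to $H$. Moreover
$$
\E|e^Z|^2\le\big(1+O(e^{-1/\sqrt\epsilon})\big)e^{\|Z\|^2}.
$$
\end{lemma}

\textbf{Step 3:} We construct long Dirichlet polynomials that avoid lattices with short vectors.

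\begin{lemma}\label{S3}
Let $\half<c<1$ and $\tau_1,\dots,\tau_k\in\R$. Let $\Delta(z)$ be the product of $z_i-z_{i'}$ over the pairs $i<i'$ with $\tau_i=\tau_{i'}$. Let $\phi(y,x)\in C_c^\infty(\R^k\times\R^k)$ be supported where all $y_i<c$, and put
$$
\Xi=\iint\hat\phi(z,w)\Delta(z)\prod_{i=1}^k\frac{L(\half+i\tau_i+z_i/\ell)}{L(\half+i\tau_i+w_i/\ell)}\,dz\,dw.
$$
If $n$ is large in terms of $\phi$ and $c$, then $\int_{\lambda_1<q^{-c}}|\Xi F_0|^2\to0$ as $q\to\infty$.
\end{lemma}

\textbf{Step 4:} Testing against these polynomials compares the family with the unitary group.

\begin{lemma}\label{S4}
$e^{-\|Z\|^2}\E|e^Z\Pi|^2\ge\limsup_Ne^{-\|Z_N\|^2}\|e^{Z_N}\Pi_N\|_1^2-o(1)$.
\end{lemma}

\textbf{Step 5:} The functional equation gives $|B_j(u)|\le1+o(1)$, and the twin of $B_j(u)$ is unimodular. So Lemma \ref{S4} is an inequality between two measures on configurations of zeros. By Lemma \ref{S2} their masses nearly agree. This gives the following, which contains Theorem \ref{FH}.

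\begin{lemma}\label{S5}
Let $\mathcal M$ be the right hand side in Theorem \ref{FH}. Then
$$
\E\Big|e^{X_0}\prod_jL(\half+ih_j,\pi)^{\kappa_j}\Big|^2\sim\mathcal M\exp\Big(\|X_0\|^2+2\Re\sum_j\kappa_j\langle\log L(\half+ih_j),X_0\rangle\Big).
$$
\end{lemma}

\textbf{Step 6:} The cases $J=1$ and $J=2$, with a bound for a fractional moment, identify the limit in Theorem \ref{main}.

\section{Upper bounds on lattices with a short vector}

In this section $n$ is fixed. Implied constants may depend on it, except those in exponents of the parameter $R$ below. A quantity is \emph{negligible} if it is $O_B(q^{-B})$ for every $B$. Call $F\in\mathcal H$ \emph{tame} if, for some fixed $C$, each of its right derivatives is $O(q^C)$ and it is supported where
$$\|vg\|_2,\ \|vg\|_\infty\le C,\qquad q^{-C}\le\lambda_1\le\lambda_n\le q^C.$$
Here $\|vg\|_2$ is the $2$-adic norm.

\begin{lemma}\label{divisor}
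Let $F$ be tame and supported on $|\det g|\ge q^{-A}$. Its component of degree $m$ satisfies $\|F_m\|\ll_Bm^{-B}$ for $m>q^{A+1}$. If $D$ has length $q^{O(1)}$, then
$$
\|DF\|^2\ll_B q^{o(1)}(\|F\|^2+q^{-B})\sum_m\sup|D_m|^2,
$$
the supremum being over unitary matrices $U_p$.
\end{lemma}

\begin{proof}
The Whittaker function of $F_m$ is supported where $|\det g|_\Sigma\ge mq^{-A}$ and the last Iwasawa coordinate is bounded. Hence some simple root has size $\gg(mq^{-A})^{c_n}$ at $2$ or at $\infty$. At $2$ this forces vanishing, and at $\infty$ we integrate by parts. For the second claim, apply Cauchy--Schwarz and the divisor bound to $\sum_l\|\sum_{m\mid l}D_mF_{l/m}\|^2$.
\end{proof}

\begin{prop}[M\"obius polynomials create no short vectors]\label{mobius}
Assume GRH. Fix integers $A,d\ge1$ and numbers $\eta>0$, $c\ge\half$, and let $n$ be large in terms of $A,d,\eta$. Let $\Phi$ be tame and supported on $\lambda_1\ge q^{-c}$, with $\|\Phi\|\le q^{o(1)}$. Let $M=\prod_{i\le d}L(\half+iu_i)^{-1}$ with $u\in\R^d$. Then the norm of $M\Phi$ on the set
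$$\{\lambda_1\le q^{-c-\eta},\ |\det g|\ge q^{-A}\}$$
is $O(q^{-\eta/10}(1+|u|))$.
\end{prop}

\begin{proof}
Put $R=q^{2A/n}$. On $|\det g|\ge q^{-A}$ only degrees $q^{O(1)}$ in $M$ contribute. There $M\Phi$ agrees with a tame function, whose support has volume $q^{O(1)}$.

\textit{(a) Reduction to constant terms.} Let $\LL'\subset\LL^+$ be primitive sublattices with $v\in\Q\LL^+$. Suppose that all minima of $\LL'$ are at most $q^{-\delta}\lambda_1(\LL/\LL^+)$, for a fixed $\delta>0$. The orbit of the unipotent group $\operatorname{Hom}(\LL/\LL^+,\LL')$ is then a torus of diameter $O(q^{-\delta})$. By smoothness, $M\Phi$ differs negligibly from its mean over this orbit. If $\LL'=\LL^+$, the mean vanishes by cuspidality.

Let $\LL_i$ be the primitive sublattice spanned by the first $i$ minima. If $i$ is least with $v\in\Q\LL_i$, then $\lambda_i\ll1$. By the last paragraph we may discard the points with $\lambda_n/\lambda_i\gg q^{1/n}$. Since $\lambda_n\gg q^{-A/n}$, we may assume that
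\begin{equation}\label{regular}
\lambda_n\le q^{1/n},\text{ and $v$ is not in the span of the vectors of length at most }1/R.
\end{equation}

Let $K=4A+4$. Minkowski's theorem gives $\lambda_K\gg q^{-1/4}$, while $\lambda_1\le q^{-1/2}$. So $\lambda_{k+1}/\lambda_k\ge q^{1/4K}$ for some $k<K$. For large $n$ this implies $\lambda_k\le1/R$, and so $v\notin\Q\LL_k$. Take $\LL'=\LL_k$, and let $\LL^+$ be spanned by $\LL'$ and $v$.

The covolume of $\LL^+$ is $\ll\lambda_1\cdots\lambda_k$. By \eqref{regular}, a sublattice of rank $i+1$ whose span contains $v$ has covolume $\gg\lambda_1\cdots\lambda_i/R$. Hence
$$
\operatorname{covol}(\LL^+/\LL')\gg1/R,\qquad\lambda_1(\LL/\LL^+)\gg\lambda_{k+1}/R.
$$
For large $n$ we may therefore replace $M\Phi$ by its mean over $\mathcal X=\operatorname{Hom}(\LL/\LL^+,\LL')$.

Move $\Q\LL'$ to the span of the first $k$ basis vectors. Its stabilizer in $P$ is $P'=(GL_k\times P_{n-k})\mathcal X$. Write $g=\left(\begin{smallmatrix}g'&0\\ \beta&g''\end{smallmatrix}\right)\mathbf k$ with $\mathbf k$ in the maximal compact subgroup. Let $b$ and $v''$ be the last rows of $\beta$ and $g''$. Then $g'$ represents $\LL'$, $g''$ represents $\LL/\LL'$, and Haar measure modulo $\mathcal X$ is $|\det g'|^{n-k-1}|\det g''|^{-k}dg'\,dg''\,db\,d\mathbf k$. Put
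$$
F^\flat(g',g'',b,\mathbf k)=|\det g'|^{(n-k-1)/2}|\det g''|^{-k/2}\int_{[\mathcal X]}F(xg)\,dx.
$$

The covolume of $\LL^+/\LL'$ is the product of the local norms of $v''$. So our points lie in the regions
$$
\mathcal B_r:\quad\prod_{p>2}\|v''\|_p=1/r,\qquad\|v''\|_2\|v''\|_\infty\gg r/R,\qquad|\det g''|\ge q^{-A},
$$
with $r\ll R$ odd. In $\mathcal B_r$ the variable $g'$ ranges over all of $[GL_k]$. Fix $k$ and $r$. Norms of constant terms are taken over $\mathcal B_r$, with the measure $dg'\,dg''\,db\,d\mathbf k$.

\textit{(b) Hecke operators.} Let $p\nmid2r$. Then $v''$ is primitive at $p$, so $F^\flat$ depends on $b_p$ only through a factor $\mathbf 1_{\Z_p^k}(b_p)$. Thus at $p$ it is $|\det g'|^{1/2}$ times the usual normalized constant term for the parabolic of type $(k,n-k)$. By the Satake isomorphism, on $\mathcal B_r$,
\begin{equation}\label{coproduct}
(a(p^\nu)F)^\flat=\big(p^{-\nu/2}a'(p^\nu)+a''(p^\nu)\big)F^\flat,
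\end{equation}
where $a'$ and $a''$ are the Hecke operators in $g'$ and $g''$. The nonzero values of $F^\flat$ which they use lie in $\mathcal B_r$. The factor $p^{-\nu/2}$ moves $L$-functions on $GL_k$ to the line $\Re s=1$.

\textit{(c) The spectrum.} Let $F$ be tame, and regard $F^\flat$ as a compactly supported function of $g'\in[GL_k]$. We claim that its spectrum is generic.

The $GL_n(\Q_2)$-module generated by $F$ is supercuspidal, so its restriction to $P$ is a multiple of $\operatorname{ind}_{N_n}^P\psi$ \cite{BZ}. The double cosets $N_n\backslash P/P'$ correspond to the $k$-element subsets $I\subset\{1,\dots,n-1\}$. Unless $I=\{1,\dots,k\}$, there is an $i\notin I$ with $i+1\in I$. The corresponding conjugate of $\mathcal X$ then contains a simple root group, and the coset contributes nothing to the $\mathcal X$-coinvariants. The remaining coset contributes a multiple of $\operatorname{ind}_{N_k}^{GL_k}\psi$, whose irreducible quotients are generic. This proves the claim. By \cite{MW}, the spectrum consists of sums $\sigma=\boxplus_i\,\sigma_i|\cdot|^{it_i}$ with $\sigma_i$ normalized cuspidal and $t_i$ real.

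Modulo $\mathcal X$ we may take $\beta=g''\beta_0$, with $\|\beta_0\|\le\|b\|/\|v''\|$ at each place. Hence in $g'$ the function $F^\flat$ is spherical outside $2r$ and has level $O(R)$, and its derivatives of order $j$ are $O_j(R^jq^{O(1)})$. Apply high powers of the generators of the centre of the enveloping algebra. This shows that the part with infinitesimal character larger than $R^2$ is negligible. On the rest, $t_i\ll R^2$ and $\qq(\sigma_i)\ll R^{O_k(1)}$. By Theorem \ref{BTZ}, the $\sigma_i$ lie in a set $\mathcal C$ of size $\ll R^{O_k(1)}$, unramified outside $2r$.

\textit{(d) A bound for constant terms.} We show that for tame $F$, up to a negligible error,
\begin{equation}\label{CT}
\|F^\flat\|\ll R^{O_k(1)}q^{o(1)}\|F\|.
\end{equation}
The idea is to push $F^\flat$ into the cusp with a Hecke operator of small norm.

Let $x=C_1\ell$, with $C_1$ large in terms of $n$ and $F$. For $\tau\in\mathcal C$ of degree $d_\tau$, let $f_\tau\ge0$ be a bump function of mass $1$ and width $R^{-3}$, centred at $d_\tau x$. Define
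$$
Z_{\tau,\nu}=\sum_{(m,2qr)=1}\frac{\Lambda(m)\overline{a_\tau(m)}}{\sqrt m}f_\tau^{*\nu}(\log m)\,a(m),
$$
and let $D$ be the coefficient of $\xi^k$ in
$$\exp\sum_{\tau\in\mathcal C}\sum_{\nu\le k}\frac{(-1)^{\nu-1}}\nu\xi^{\nu d_\tau}Z_{\tau,\nu}.$$
Lemma \ref{divisor} and \eqref{PNT} bound $\|DF\|$ by the right side of \eqref{CT}.

Expand $(DF)^\flat$ by \eqref{coproduct}. A term containing $a''$ evaluates $F^\flat$ where $|\det g''|\ge e^{x/2}q^{-A}$, and so vanishes. The other terms form a spectral multiplier in $g'$. By \eqref{PNT}, $Z_{\tau,\nu}$ contributes $\sum_{i:\,\sigma_i=\tau}\hat f_\tau(-it_i)^\nu$, with an error that is an arbitrarily large negative power of $q$. So, off the negligible part, the multiplier is $o(1)$ plus the coefficient of $\xi^k$ in $\prod_i(1+\xi^{d_{\sigma_i}}\hat f_{\sigma_i}(-it_i))$. This coefficient is
$$
\prod_i\hat f_{\sigma_i}(-it_i)=\exp\Big(-ix\sum_id_{\sigma_i}t_i\Big)+o(1).
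$$
The exponential is the multiplier of the central translation that shrinks $\LL'$ by $e^{-x}$.

On the support of $F^\flat$ in $\mathcal B_r$, all minima of $\LL'$ and $\LL/\LL'$ lie between $q^{-O(1)}$ and $q^{O(1)}$. So the translate is supported where $\lambda_k(\LL')<\lambda_1(\LL/\LL')$. On that set $\LL'$ is determined by $\LL$, so the norm of $(DF)^\flat$ there is at most $\|DF\|$. Thus $(1-o(1))\|F^\flat\|\le\|DF\|$, up to a negligible error. This proves \eqref{CT}.

\textit{(e) Conclusion.} Let $M_r$ be the product of the Euler factors of $M$ at the primes dividing $r$. Then $F=M_r\Phi$ is tame, has norm at most $q^{o(1)}$, and is supported on $\lambda_1\ge q^{-c}r^{-d}$. By \eqref{coproduct}, $(M\Phi)^\flat=M'M''F^\flat$, where both series may be truncated at length $q^{O(1)}$.

In the variable $g''$ the function $F^\flat$ is cuspidal and has the smoothness of a tame function. The conditions defining $\mathcal B_r$ are invariant under $N_{n-k}(\A)$. So the proof of Lemma \ref{divisor} applies, and $M''$ costs a factor $q^{o(1)}$.

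At $\sigma$, the operator $M'$ is the Dirichlet series of $\prod_iL(1+iu_i,\sigma)^{-1}$, without the factors at $2qr$. Split it smoothly at length $q^{\eta/2}$. The short part gives a function supported on $\lambda_1(\LL')\ge q^{-c-\eta/2}r^{-d}$. For large $n$ this misses our points. For the long part, shift the contour to $\Re s=3/4$. By GRH its multiplier is $\ll q^{-\eta/8+o(1)}(1+|u|)$. Now use \eqref{CT} and sum over $k$ and $r$. The resulting factor $R^{O_A(1)}$ is below $q^{\eta/50}$ for large $n$.
\end{proof}

\section{Some tools from harmonic analysis}

Call a symbol \emph{balanced} if it is piecewise smooth and $O(\alpha e^{-\delta\alpha})$ for some $\delta>0$. For balanced symbols, the prime number theorem and Riemann sums show that $\langle e^{Z[\varphi]},e^{Z[\varphi']}\rangle$ and its twin have the same limit,
$$\exp\sum_j\int_0^\infty\varphi_j(\alpha)\overline{\varphi_j'(\alpha)}\,\frac{d\alpha}\alpha.$$
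These are inner products of exponential vectors in the symmetric Fock space $\mathbf H$ over $L^2(d\alpha/\alpha)^J$.

For the moment take $J=1$, and put $\mathcal R(a,b)=\prod_{i\le k}L_1(a_i)/L_1(b_i)$ for $\Re a_i,\Re b_i>0$. These vectors span a dense subspace of $\mathbf H$, since differentiating at $a=b$ produces all products of the symbols $\alpha e^{-b_i\alpha}$. With $\varrho(z)=\prod_i(z+b_i)/(z+a_i)$, Frullani's integral gives
\begin{equation}\label{pairing}
\langle\mathcal R(a,b),\mathcal R(z,w)\rangle_{\mathbf H}=\prod_i\varrho(\bar z_i)/\varrho(\bar w_i).
\end{equation}
Before the limit, $\|\mathcal R(z,w)\|\ll(1+|z|+|w|)^{O_k(1)}$ on fixed vertical lines in the right half plane, by Mertens' theorem. The same holds for products of such ratios at different heights.

Define a kernel $\mathcal K$ of finite rank on $(0,\infty)^2$ by
$$
\iint\mathcal K(y,x)e^{-zy-wx}dy\,dx=\frac{\varrho(z)/\varrho(w)-1}{z-w}.
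$$
The next lemma is a scaling limit of the boson--fermion correspondence; compare \cite{BO,BG}.

\begin{lemma}\label{hooks}
The map $\mathcal R(a,b)\mapsto\bigoplus_{r\ge0}\wedge^r\mathcal K$ extends to an isometry $\iota$ on $\mathbf H$, for Hilbert--Schmidt norms. If $F$ is a finite combination of the $\mathcal R(a,b)$, then $\|F_N\|_c$ tends to the norm of the restriction of $\iota F$ to the set where all $y_i<c$. For general $J$ the same holds for the tensor product.
\end{lemma}

\begin{proof}
Let $\mathcal A(t)=\prod_i(1-e^{-a_i/N}t)/(1-e^{-b_i/N}t)$. By Cauchy's identity, the Schur coefficients of $\mathcal R(a,b)_N$ are the Schur functions of the specialization $\sum h_kt^k=\mathcal A(t)$. By Giambelli's formula \cite[I.3]{Ma} they are, up to fixed signs, the minors of the matrix $(k_{lm})_{l,m\ge0}$ given by
$$\sum k_{lm}t^lt'^m=\frac{\mathcal A(t')/\mathcal A(t)-1}{t'-t}.$$
Here $l$ runs over the legs and $m$ over the arms of the partition. A partition has at most $cN$ rows exactly when every leg is at most $cN-1$. By partial fractions, $Nk_{\lfloor Ny\rfloor,\lfloor Nx\rfloor}\to\mathcal K(y,x)$ in $L^2$, and the rank is bounded. This gives the limit for each $c$. The case $c=\infty$ gives the isometry.
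\end{proof}

The symbol of $Z$ is not balanced. We remove its small primes with a unitary operator. Let $Z_0$ be a moderate linear form of length at most $q^\delta$. The Weyl operator $V=\exp(Z_0-Z_0^*)$ is unitary for the Gaussian norm, and for linear forms $H$,
\begin{equation}\label{weyl}
Ve^H=\exp\big(Z_0+H-\langle H,Z_0\rangle-\half\|Z_0\|^2\big).
\end{equation}

\begin{lemma}\label{move}
Fix $A$ and $\eta>0$, and let $\delta$ be small in terms of them. Suppose that $F$ has length at most $q^A$ and is an integral, of bounded total mass, of vectors $e^H/\|e^H\|$ with $H$ uniformly moderate. Then
$$\|VF\|_{c+\eta}\ge\|F\|_c-O(\delta)-o(1).$$
The twin inequality holds for $V^{\pm1}$, and for any $F_N$ of bounded norm and degree at most $AN$.
\end{lemma}

\begin{proof}
Split $Z_0$ into blocks $Z^i$ with $e^{i-1}<\log m\le e^i$. On $\mathcal H$ define the unitary operator $\tilde V=\prod_i\exp(Z^i-Z^{i*})$.

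The adjoints of $a(p^\nu)$ in the Gaussian space and in $\mathcal D_n$ agree on terms with $p^{n+1}\nmid m$. By \eqref{ptail}, they differ by $O(np^{-n/4})$ on a normalized moderate exponential. Duhamel's formula and \eqref{weyl} then give
$$\|\tilde V(FF_0)-(VF)F_0\|\ll n\sum_pp^{-n/4}=o(1).$$

A monomial of degree at most $q^{A+3}$ has $O(\ell e^{-i})$ factors from block $i$. So $Z^i$ and $Z^{i*}$ have norm $O((\ell e^{-i})^{1/2})$ on vectors of that length. On vectors of length at most $q^{A+2}$ we may therefore replace the $i$th factor of $\tilde V$ by its Taylor polynomial of order $r_i=\lfloor(\ell e^{-i})^{3/4}\rfloor$. The total relative error is
$$\sum_i\big(C(\ell e^{-i})^{-1/4}\big)^{r_i}\ll\delta.$$
The product of these polynomials changes $\log\lambda_1$ by at most $\sum r_ie^i\ll\delta^{1/4}\ell$.

Let $\chi$ be a smooth function of the lattice with bounded derivatives and $0\le\chi\le1$, equal to $1$ on $\lambda_1\ge q^{-c}$ and to $0$ on $\lambda_1\le q^{-c}/2$. Then $F'=\chi\cdot FF_0$ is tame. By Lemma \ref{divisor} it has length at most $q^{A+2}$, up to a negligible error. Thus $\tilde VF'$ is supported on $\lambda_1\ge q^{-c-\eta}$, up to an error $O(\delta\|F'\|)+o(1)$. The claim follows from
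$$\langle\tilde V(FF_0),\tilde VF'\rangle\ge\|F'\|^2,\qquad\|F'\|\ge\|F\|_c.$$

For the twin use the same Taylor polynomials. By the Murnaghan--Nakayama rule, $p_k$ and $p_k^*$ change the number of rows by at most $k$.
\end{proof}

We also use the following consequence of $\|\cdot\|_1\le\|\cdot\|$. For $H$ with balanced symbol,
\begin{equation}\label{szego}
\|e^{Z_N+H_N}\|_1^2\le e^{\|Z_N+H_N\|^2}\ll_He^{\|Z_N\|^2}.
\end{equation}

\begin{lemma}\label{matrix}
Normalize all squared norms by $e^{\|Z_N\|^2}$. Then, for large $N$:

(i) $\|e^{Z_N}\|_{1/2}^2\ge1-O(e^{-1/\epsilon})$.

(ii) $\|e^{Z_N}\Pi_N\|_1^2-\|e^{Z_N}\Pi_N\|_c^2\ll1-c$ for fixed $c\in(3/4,1)$.

(iii) The terms of $e^{Z_N}\Pi_N$ of degree above $AN$ contribute $O(e^{-A})$ to $\|\cdot\|_1^2$.
\end{lemma}

\begin{proof}
(i) Partitions with more than $N/2$ rows have size above $N/2$. Apply Rankin's trick.

(ii) It suffices to treat a monomial $\Pi$. The twin of $B_j(u)$ has constant modulus $e^{N'/N-1}$ on $U(N')$, so we are reduced to $\Pi=1$. The mean of $|e^{Z_N}|^2$ over $U(N')^J$ is a product of Toeplitz determinants. Its logarithm is concave in $N'$, by Szeg\H{o}'s extremal characterization of successive ratios. By (i) the logarithm varies by $O(1)$ on $N'\ge N/2$, and the claim follows.

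(iii) Apply Rankin's trick, replacing $U_j$ by $e^{1/2N}U_j$. This changes $Z_N$ by a form with balanced symbol. It changes the modulus of the twin of $B_j(u)$ into that of the twin of $e^{1/2}L_j(\frac32+iu)/L_j(\half+iu)$. Now use \eqref{szego}.
\end{proof}

\section{A proof of the main result}

We follow the numbering of section \ref{outline}.

\vspace{2mm}

\textbf{Step 1.}
\begin{proof}[Proof of Lemma \ref{S1}]
Put
$$
\mathcal SF(g)=(q^n-1)^{1/2}\sum_{\gamma\in P(\Q)\backslash GL_n(\Q)}F(\gamma g)\,\mathbf 1(v\gamma g_q\equiv v\bmod q).
$$
Then $\mathcal SF_0=\mathcal P$, and $\mathcal S$ commutes with the Hecke operators away from $2q$.

Suppose that $\|vg\|_2$ and $\|vg\|_\infty$ are $O_n(1)$ on the supports of $F$ and $F'$, and that $F'$ is supported on $\lambda_1\ge q^{-c}$. If $\gamma$ and $\gamma'$ contribute to $\mathcal SF\,\overline{\mathcal SF'}$ at $g$, then a bounded multiple of $(v\gamma-v\gamma')/q$ is a lattice vector of length $O_n(1/q)$. It must vanish, so only the diagonal survives. Unfolding gives
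\begin{equation}\label{iso}
\|\mathcal SF'\|\le\|F'\|,\qquad\langle\mathcal SF,\mathcal SF'\rangle=\langle F,F'\rangle,
\end{equation}
the second provided that $vg_q$ is primitive on the support of $F$. Taking $F=F'=DF_0$ proves the first claim.

For the second, let $F'$ have compact support as well. Let $\Pi_z$ be $\Pi$ with $z$ added to the argument of every $L_j$. The spectral theorem gives a function $f$ on the family, with $\E|f|^2\le\|F'\|^2$, such that for large $\Re z$,
$$
\E[e^Z\Pi_z\bar f]=\langle e^Z\Pi_zF_0,F'\rangle.
$$
The right side is a finite Dirichlet sum, so it is entire. By GRH and the moments of $\qq_\infty$, the left side is holomorphic for $\Re z>-1$. Put $z=0$, apply Cauchy--Schwarz, and take the supremum over $F'$.
\end{proof}

\vspace{2mm}

\textbf{Step 2.}
\begin{proof}[Proof of Lemma \ref{S2}]
For $T'\le T$ and $\Re\kappa\ge0$, the real parts of $\kappa\Upsilon(Tu)$ and of $\kappa(\Upsilon(T'u)-\Upsilon(Tu))$ are at most $CQ(T'u)$. By \eqref{hybrid} and \eqref{count}, for $1\le e^j\le\ell$,
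$$
\Re H\le\Re\sum_{\log m\le e^j}c_j(m)a_\pi(m)+Ce^{-j}\log(q\,\qq_\infty(\pi)).
$$
Here $c_j(m)$ is within $O(e^{-j}\Lambda(m)/\sqrt m)$ of the coefficient of $H^\circ$. The case $j=0$ shows that the $\pi$ with $\qq_\infty>q$ contribute $o(1)$.

Let $H_{i,j}$ be the part of this sum with $e^{i-1}<\log m\le e^i$. Put $H_i^*=\max_{j\ge i}|H_{i,j}|$ and $r_i=\lfloor(\ell e^{-i})^{3/4}\rfloor$. Let $D^j$ be the product over $i\le j$ of the Taylor polynomials of order $r_i$ of $e^{H_{i,j}}$. Choose $j_0$ so that $\theta=e^{j_0}/\ell$ is small. For $j\le j_0$, the length of $D^j$ is at most $q^{1/4}$, and $\|D^j\|^2\ll e^{\|H^\circ\|^2}$. If $H_i^*\le r_i/10$ for all $i\le j$, then
$$
|e^H|^2\le e^{C\ell e^{-j}}(1+O(e^{-r_j}))|D^j|^2.
$$

Let $j<j_0$ and $\nu=\lfloor\ell e^{-j-1}/4\rfloor$. We have $\|H_{i,i}\|\ll1$ and $\|H_{i,j'+1}-H_{i,j'}\|\ll e^{i-j'}$. Minkowski's inequality, Lemma \ref{S1} and the independence of the Gaussian blocks give
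$$\E|D^j|^2(H_{j+1}^*)^{2\nu}\le(C\nu)^\nu\|D^j\|^2.$$
So the event that $j+1$ is the first index with $H_i^*>r_i/10$ contributes $\ll(C\nu^{-1/2})^\nu e^{\|H^\circ\|^2}$. These contributions sum to $O(e^{-1/\theta}e^{\|H^\circ\|^2})$. On the remaining event use $j=j_0$. Taking $\theta\asymp1$ proves the first two claims.

For $H=Z$, take $\theta\in[\epsilon,e\epsilon]$ and let $c_j$ be the coefficients of $Z$ itself for $j\ge j_0$. The factor $e^{C\ell e^{-j_0}}$ is then absent, and $\|D^{j_0}\|^2\le e^{\|Z\|^2}$.
\end{proof}

\vspace{2mm}

\textbf{Step 3.}
\begin{proof}[Proof of Lemma \ref{S3}]
Here $n$ is fixed. We realize the numerators by a Rankin--Selberg period, and treat the denominators by Proposition \ref{mobius}. Suppose that $y_i\le c'$ on the support of $\phi$, where $\half\le c'<c$.

For imaginary $w$ put $\phi_w(y)=\int\phi(y,x)e^{w\cdot x}dx$. Let $E_w$ be the spherical pseudo-Eisenstein series on $GL_k$ attached to the function
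$$\delta_B^{1/2}(t)\prod_i|t_i|^{i\tau_i}\cdot\phi_w\Big(-\frac{\log|t_1|}\ell,\dots,-\frac{\log|t_k|}\ell\Big)$$
on the diagonal torus, $\delta_B$ being the modular character. Let $\mathcal N$ be the unipotent radical of type $(k+1,1,\dots,1)$ in $GL_n$. Let $\mathcal T$ be right convolution by a fixed function in $C_c^\infty(GL_n(\Q_\Sigma))$. Define $\Phi_w\in\mathcal H$ by
$$
\langle F,\Phi_w\rangle=\int_{[GL_k]}\int_{[\mathcal N]}(\mathcal TF)(ug')\,\overline{\psi(u)E_w(g')}\,|\det g'|^{(1-n+k)/2}\,du\,dg'.
$$
The lattices occurring here have a full flag whose graded pieces have covolume at least $q^{-c'}$. So $\Phi_w$ is supported on $\lambda_1\gg q^{-c'}$. For each $B$, the functions $(1+|w|)^B\Phi_w$ are uniformly tame.

Put $s_i=i\tau_i+z_i/\ell$. The Eisenstein series with parameter $s$ has Whittaker function $\prod_{i<i'}\zeta(1+s_i-s_{i'})^{-1}$ times a product of spherical Whittaker functions. These are normalized by the value $1$ at finite places and by Jacquet's integral at $\infty$. Jacquet's integral is entire, of polynomial growth in vertical strips \cite{Ja}. So we may move $z$ to the imaginary axis. Let $\mathcal J_s$ be the product of the components at $2$ and $\infty$.

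The Rankin--Selberg unfolding \cite{Co} and Cauchy's identity give, degree by degree,
\begin{equation}\label{unfold}
\Phi_w=\int\hat\phi(z,w)\prod_{i<i'}\zeta(1+s_i-s_{i'})^{-1}\ W_s\otimes\prod_iL(\half+s_i)\,dz,
\end{equation}
with the Euler factors at $q$ included. Here $W_s$ represents the local functional
$$
W\mapsto\int_{N_k\backslash GL_k(\Q_\Sigma)}(\mathcal TW)(g')\overline{\mathcal J_s(g')}|\det g'|^{(1-n+k)/2}dg'.
$$

To bound this functional, let $\langle g'\rangle$ be $1$ plus the sum of the two norms of the last row of $g'$, and let $B$ be large. The Sobolev inequality and integration by parts give
$$\int|\mathcal TW|^2\langle g'\rangle^B|\det g'|^{k-n}dg'\ll\|W\|^2.$$
The integral $\int|\mathcal J_s|^2\langle g'\rangle^{-B}|\det g'|\,dg'$ is bounded and continuous for imaginary $s$. This follows from the unramified computation at $2$, and from Stade's formula \cite{St} at $\infty$, where the value does not depend on $s$. Hence $W_s$ is bounded and continuous in $L^2$.

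As $\mathcal T$ varies, the vectors $W_{i\tau}$ are dense. Indeed, suppose that $W$ is orthogonal to all of them. Then $\mathcal J_{i\tau}\ne0$ annihilates every $P_{k+1}$-translate of $\mathcal TW$. The group $P_{k+1}$ acts irreducibly on $L^2(N_k\backslash GL_k,\psi)$. So $(\mathcal TW)(1)=0$ for all $\mathcal T$, and $W=0$.

For a suitable constant $C_\tau\ne0$ we have
$$C_\tau\ell^{\deg\Delta}\prod_{i<i'}\zeta(1+s_i-s_{i'})^{-1}\to\Delta(z),$$
with a uniform polynomial bound in $z$. Put
$$
F'=C_\tau\ell^{\deg\Delta}\int\prod_iL(\half+i\tau_i+w_i/\ell)^{-1}\,\Phi_w\,dw.
$$
Since $\phi$ has compact support, $F'$ is tame and supported on $|\det g|\ge q^{-A}$, with $A$ depending only on $\phi$. By \eqref{unfold} and Lemma \ref{divisor}, $\|\Phi_w\|\ll q^{o(1)}(1+|w|)^{-B}$. So for large $n$, Proposition \ref{mobius} shows that the norm of $F'$ on $\lambda_1<q^{-c}$ tends to $0$.

It remains to compare $F'$ with $\Xi F_0$. By Lemma \ref{divisor} we may restrict to degrees at most $q^{A+1}$. There the product of ratios has norm $\ll(1+|z|+|w|)^{O_k(1)}$, by Rankin's trick, and the factors at $q$ contribute $o(1)$. Dominated convergence gives
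$$\limsup_q\|F'-\Xi F_0\|\ll_\phi\|W_{i\tau}-W_\Sigma\|.$$
The choice of $\mathcal T$ makes this as small as we wish.
\end{proof}

\vspace{2mm}

\textbf{Step 4.}
\begin{proof}[Proof of Lemma \ref{S4}]
We first show that for $\half<c<1$,
\begin{equation}\label{balanced}
\|F\|_c\ge\lim_N\|F_N\|_c-o(1)
\end{equation}
when $F$ is a finite combination of products of the $\mathcal R(a,b)$ at the heights $h_j$.

Take real $f_i\in C_c^\infty(0,c)$ and $g_i\in C_c^\infty(0,\infty)$, for $i\le r$. At one height put
$$
\Xi=\iint\prod_i\hat f_i(z_i)\hat g_i(w_i)\det\Big[\frac1{z_i-w_{i'}}\Big]\mathcal R(z,w)\,dz\,dw,\qquad\Re z_i=2,\ \Re w_i=1.
$$
Note that $\iint\hat f(z)\hat g(w)(z-w)^{-1}dz\,dw=\int_0^\infty f(t)g(-t)\,dt=0$. So \eqref{pairing} gives
$$
\langle\mathcal R(a,b),\Xi\rangle_{\mathbf H}=\det\Big[\iint\mathcal K(y,x)f_i(y)g_{i'}(x)\,dy\,dx\Big].
$$
Thus the limit of $\Xi$ in $\mathbf H$ is $\iota^*(\wedge f_i\otimes\wedge g_i)$.

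Cauchy's determinant equals $\pm\Delta(z)\Delta(w)/\prod(z_i-w_{i'})$. Division by $z_i-w_{i'}$ averages the translations $(y_i,x_{i'})\mapsto(y_i-t,x_{i'}+t)$ over $t\ge0$. So $\Xi$ has the form in Lemma \ref{S3}, with $\phi$ supported where $y_i<c$, $x_i\ge0$ and $\sum(y_i+x_i)$ is bounded above. Only the values of $\phi$ near $y\ge0$ enter, so we may cut it off to have compact support. The same applies to a product of such $\Xi$ over the heights $h_j$.

Let $\xi$ be a finite combination of tensor products of the vectors $\wedge f_i\otimes\wedge g_i$. Let $\Xi$ now denote the corresponding polynomial. Then $\|\Xi\|\le\|\xi\|+o(1)$. By \eqref{ptail}, $\langle FF_0,\Xi F_0\rangle=\langle\iota F,\xi\rangle+o(1)$. Lemma \ref{S3} therefore gives
$$|\langle\iota F,\xi\rangle|\le\|F\|_c\|\xi\|+o(1).$$
Taking the supremum over $\xi$ and using Lemma \ref{hooks} proves \eqref{balanced}.

Next let $\rho:\R\to[0,1]$ be smooth, supported in $(-1,2A)$ and equal to $1$ on $[0,A]$. Put $[D]=\sum\rho(\log m/\ell)D_m$. Write $Z=Z_0+Z_1$, where $Z_0$ contains the terms with $m\le q^\delta$, and set
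$$
F^+=e^{-\|Z\|^2/2}[e^Z\Pi],\qquad F^-=e^{-\|Z_1\|^2/2}[e^{Z_1}\Pi].
$$
We have $[D]=\int\hat\rho(z)\sum_mm^{-z/\ell}D_m\,dz$ on $\Re z=2$. This writes $F^\pm$ as integrals of normalized moderate exponentials, with total mass bounded independently of $\delta$. For $F^-$ the symbols are balanced. By density in $\mathbf H$, \eqref{balanced} therefore holds for $F^-$.

The symbol of a monomial of $\Pi$ is $O(\alpha)$, and $m^{-z/\ell}=1+O(|z|\log m/\ell)$. So \eqref{weyl} gives $\|VF^--F^+\|\ll\delta$, and likewise for the twins.

On the Whittaker function of $D_mF_0$ we have $\log m=-\log|\det g|+O_n(1)$. So, up to an error $o(1)$, the cutoff $\rho$ acts as multiplication by a function with values in $[0,1]$. Now apply Lemma \ref{S1}, Lemma \ref{move}, \eqref{balanced}, and the twin of Lemma \ref{move}, in that order. Up to errors $O(\delta)+o(1)$, and for large $N$,
$$
\big(e^{-\|Z\|^2}\E|e^Z\Pi|^2\big)^{1/2}\ge\|F^+\|_{1-\eta}\ge\|F^-\|_{1-2\eta}\ge\|F_N^-\|_{1-2\eta}\ge\|F_N^+\|_{1-3\eta}.
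$$
Let $\delta\to0$. Then let $\eta\to0$ and $A\to\infty$, using Lemma \ref{matrix}.
\end{proof}

\vspace{2mm}

\textbf{Step 5.} Only countably many of the preceding estimates are needed from now on. We may therefore work along a sequence of pairs $(n,q)$ with $q$ growing sufficiently fast, and pass to subsequences.

\begin{proof}[Proof of Lemma \ref{S5}]
By Cauchy--Schwarz and Lemma \ref{S2}, we may discard the $\pi$ with $\qq_\infty>e^{\sqrt\ell}$.

Attach to $\pi$ the $J$ configurations $\mathbf x_j=\{\ell(\gamma-h_j)\}$. Let $\nu_q$ be their distribution under the weight $e^{-\|Z\|^2}|e^Z|^2$. Define $\nu'_N$ in the same way from the points $x\in\R$ for which $e^{ix/N}$ is an eigenvalue of $U_j$. We topologize configurations by weak convergence of $\sum_xQ(x)\delta_x$.

The mean of $\sum_xQ(x-u)$ is bounded. For $\nu_q$ and $|u|\le\ell$ this follows from Lemma \ref{S2}, and for $\nu'_N$ from \eqref{szego}. Zeros with $|\gamma-h_j|>1$ contribute $o(1)$ to $\sum_x(1+|x|)^{-3/2}$. So both families are tight. Let $\nu$ and $\nu'$ be limit points.

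The functional equation and the Hadamard product give $|B_j(u)|\le1+o(1)$ and
$$
\frac{B_j(u)}{B_j(0)}=\beta_j(u)+o(1),\qquad\beta_j(u):=\exp\Big(-2i\int_0^u\sum_{x\in\mathbf x_j}Q(t-x)\,dt\Big).
$$
For the twins, $|B_j(u)|=1$ and there is no error term. A trigonometric polynomial $f$ in finitely many $\beta_j(u)$ becomes a polynomial $\Pi$ after multiplication by a monomial in the $B_j(u)$. So Lemma \ref{S4} gives $\int|f|^2d\nu\ge\int|f|^2d\nu'$.

The $\beta_j(u)$ with $u\in\Q$ determine the configurations, which can be read from the poles of $\sum_xQ(t-x)$. By the Stone--Weierstrass theorem, $\nu\ge\nu'$ as measures. By Lemmas \ref{S2} and \ref{matrix}(i), the mass of $\nu-\nu'$ is $O(e^{-1/\sqrt\epsilon})$.

Put
$$\Omega=\exp\Big(2\Re\sum_j\kappa_j\sum_{x\in\mathbf x_j}\Upsilon(\epsilon x)\Big).$$
By \eqref{hybrid}, the average we want is $(1+o(1))e^{\|Z\|^2}\int\Omega\,d\nu_q$. By Poisson summation,
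$$e^{\|Z_N\|^2}\int\Omega\,d\nu_N'=\prod_j\E|\det(1-U_j)^{\kappa_j}|^2.$$

The function $\Omega$ is continuous unless some point equals $0$. That event is $\nu'$-null. Indeed, translating by $u$ changes $e^{Z_N}$ by a relative error $O(|u|)$ in norm. It therefore changes $\nu'_N$ by $O(|u|)$ in total variation, so $\nu'$ has no fixed atom.

We have $\int\Omega^2d\nu_q\ll\epsilon^{-C}$ by Lemma \ref{S2}. Also $\int\Omega^2d\nu'_N\ll_\epsilon1$ by \eqref{szego}, since $\log\Omega\le C\sum Q(\epsilon x)$. Approximating $d\nu'/d\nu$ by continuous functions, split $\nu_q$ into a part tending to $\nu'$ and a part of mass $O(e^{-1/\sqrt\epsilon})$. Applying Cauchy--Schwarz to the second part, we get
$$
\int\Omega\,d\nu_q=\lim_N\int\Omega\,d\nu_N'+O(\epsilon^{-C}e^{-1/2\sqrt\epsilon})+o(1).
$$

Finally, there is a constant $b_\epsilon=\log\epsilon+O(1)$ such that $\sum_k\omega(k/\epsilon N)^2/k=\log N+b_\epsilon+o(1)$. With the same constant, Mertens' theorem and the prime number theorem give
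\begin{gather*}
\|X_{\epsilon\ell}(h)\|^2=\log(\ell/2)+b_\epsilon+o(1),\\
\langle X_{\epsilon\ell}(h),X_{\epsilon\ell}(h')\rangle=\log\zeta_2(1+ih-ih')+o(1)\qquad(h\ne h').
\end{gather*}
Insert Theorem \ref{KS}. The terms $b_\epsilon$ cancel, and we let $\epsilon\to0$.
\end{proof}

\vspace{2mm}

\textbf{Step 6.} Let $\mu_q=w(h)\,dh$ be the measure in Theorem \ref{main}. Put $K=|\kappa|^2$, and choose $s\in(0,1)$ with $K(1+s)<1$. We begin with the size-biasing argument that is usual for multiplicative chaos.

Let $I$ be the set of $h'$ with $|h'-h|\asymp1/T$. When $T=\ell$, include all closer points as well. Put $\Gamma=|e^{\kappa X_T(h)}|^2$, and note that $\kappa\log L+(s-1)\kappa X_T=s\kappa X_T+\kappa Y_T$. For $h'\in I$, Lemma \ref{S2} gives
$$
\E\,w(h)w(h')\Gamma^{s-1}\ll T^{K((1+s)^2-2)},\qquad\E\,w(h)\Gamma^s\ll T^{K((1+s)^2-1)}.
$$
By H\"older's inequality,
$$
\E\,w(h)\mu_q(I)^s\le\big(\E\,w(h)\mu_q(I)\Gamma^{s-1}\big)^s\big(\E\,w(h)\Gamma^s\big)^{1-s}\ll T^{-s(1-K(1+s))}.
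$$
Sum over dyadic $T$ and integrate over $h$. It follows that $\mu_q([0,1])$ is bounded in $L^{1+s}$, and that every limit of $\mu_q$ is almost surely without atoms.

By Lemma \ref{S1}, the $a_\pi(m)$ converge to the Gaussians $a(m)$. Let $(\mu,(a(m)))$ be a joint limit point. Let $\mathcal F_y$ be generated by the $a(m)$ with $m\le y$. As $X_0$ varies, Lemma \ref{S5} gives the Laplace transform of these variables under the weights $w(h)$ and $w(h)w(h')$. Lemma \ref{S2} allows us to integrate over $h$ and $h'$, provided they stay apart.

The case $J=1$ and uniform integrability give $\E[\mu(I)\mid\mathcal F_y]=M_{\kappa,y}(I)$ for each interval $I$. Hence
$$\E[\mu(I)\mid\mathcal F_\infty]=M_\kappa(I).$$
For intervals $I,I'$ at positive distance, the case $J=2$ and Fatou's lemma give
$$
\E[\mu(I)\mu(I')\mid\mathcal F_y]\le(1+o_y(1))M_{\kappa,y}(I)M_{\kappa,y}(I').
$$
Here we used that $\sum_{m>y}\Lambda_1(m)m^{-1-ih+ih'}\to0$ uniformly on $I\times I'$. Let $y\to\infty$, and sum over a decomposition of $I\times I$ minus its diagonal into such rectangles. Since $\mu$ has no atoms,
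$$
\E[\mu(I)^2\mid\mathcal F_\infty]\le M_\kappa(I)^2=\E[\mu(I)\mid\mathcal F_\infty]^2.
$$
The conditional variance vanishes. So $\mu=M_\kappa$ almost surely, which proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BZ} I.N. Bernstein and A.V. Zelevinsky, Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field, {\it Russian Math. Surveys} {\bf 31} (1976).

\bibitem{Bl} V. Blomer, Density theorems for $GL(n)$, {\it Invent. Math.} {\bf 232} (2023).

\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, {\it Integral Equations Operator Theory} {\bf 37} (2000).

\bibitem{BTZ} F. Brumley, J. Thorner and A. Zaman, Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip, {\it J. Eur. Math. Soc.} {\bf 24} (2022).

\bibitem{BG} D. Bump and A. Gamburd, On the averages of characteristic polynomials from classical groups, {\it Comm. Math. Phys.} {\bf 265} (2006).

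\bibitem{Co} J. Cogdell, Lectures on $L$-functions, converse theorems, and functoriality for $GL_n$, in {\it Fields Inst. Monogr.} {\bf 20} (AMS, 2004).

\bibitem{CI} J.B. Conrey and H. Iwaniec, Spacing of zeros of Hecke $L$-functions and the class number problem, {\it Acta Arith.} {\bf 103} (2002).

\bibitem{Cu} M. Curran, Correlations of the Riemann zeta function, {\it Mathematika} {\bf 70} (2024).

\bibitem{Eh} T. Ehrhardt, A status report on the asymptotic behavior of Toeplitz determinants with Fisher--Hartwig singularities, {\it Oper. Theory Adv. Appl.} {\bf 124} (2001).

\bibitem{FK} Y. Fyodorov and J. Keating, Freezing transitions and extreme values: random matrix theory, $\zeta(1/2+it)$ and disordered landscapes, {\it Phil. Trans. R. Soc. A} {\bf 372} (2014).

\bibitem{GHK} S. Gonek, C. Hughes and J. Keating, A hybrid Euler--Hadamard product for the Riemann zeta function, {\it Duke Math. J.} {\bf 136} (2007).

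\bibitem{Ha} A. Harper, Sharp conditional bounds for moments of the Riemann zeta function, arXiv:1305.4618.

\bibitem{IK} H. Iwaniec and E. Kowalski, {\it Analytic Number Theory} (AMS, 2004).

\bibitem{Ja} H. Jacquet, Archimedean Rankin--Selberg integrals, {\it Contemp. Math.} {\bf 489} (2009).

\bibitem{Ka} J.-P. Kahane, Sur le chaos multiplicatif, {\it Ann. Sci. Math. Qu\'ebec} {\bf 9} (1985).

\bibitem{KaSa} N. Katz and P. Sarnak, {\it Random Matrices, Frobenius Eigenvalues, and Monodromy} (AMS, 1999).

\bibitem{KS} J. Keating and N. Snaith, Random matrix theory and $\zeta(1/2+it)$, {\it Comm. Math. Phys.} {\bf 214} (2000).

\bibitem{LR} J. Lagarias and B. Rodgers, Higher correlations and the alternative hypothesis, {\it Q. J. Math.} {\bf 71} (2020).

\bibitem{Li} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.

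\bibitem{Ma} I.G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford, 1995).

\bibitem{MR} K. Maples and B. Rodgers, Bootstrapped zero density estimates and a central limit theorem for the zeros of the zeta function, arXiv preprint (2014).

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, Le spectre r\'esiduel de $GL(n)$, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 22} (1989).

\bibitem{MS} W. M\"uller and B. Speh, Absolute convergence of the spectral side of the Arthur trace formula for $GL_n$, {\it Geom. Funct. Anal.} {\bf 14} (2004).

\bibitem{NSW} M. Nikula, E. Saksman and C. Webb, Multiplicative chaos and the characteristic polynomial of the CUE: the $L^1$-phase, {\it Trans. Amer. Math. Soc.} {\bf 373} (2020).

\bibitem{SW} E. Saksman and C. Webb, The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line, {\it Ann. Probab.} {\bf 48} (2020).

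\bibitem{So} K. Soundararajan, Moments of the Riemann zeta function, {\it Ann. of Math.} {\bf 170} (2009).

\bibitem{St} E. Stade, Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals, {\it Israel J. Math.} {\bf 127} (2002).

\bibitem{We} C. Webb, The characteristic polynomial of a random unitary matrix and Gaussian multiplicative chaos: the $L^2$-phase, {\it Electron. J. Probab.} {\bf 20} (2015).

\bibitem{Wi} H. Widom, Toeplitz determinants with singular generating functions, {\it Amer. J. Math.} {\bf 95} (1973).

\end{thebibliography}
\end{document}
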